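\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathrm{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Hydrostatic approximation with large magnetic fields]{On the hydrostatic approximation of the Navier-Stokes-Maxwell system with large and sign-changing magnetic fields}
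\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the scaled Navier-Stokes-Maxwell system of Raees and Zhao in a strip with a transverse magnetic field $(0,0,b)$. They obtained Gevrey-2 solutions on a time interval independent of the aspect ratio $\ep$ when $b$ is close to $1$. We prove this for data of any size with $\inf b>0$. In the periodic strip we also allow $b$ to change sign, provided the data are smooth and $\pa_yb\neq0$ where $b=0$. In both cases the hydrostatic limit holds at the rate $\ep^2$, and this rate is exact. We then prove two norm inflation results for the full nonlinear hydrostatic system. The Gevrey index $2$ cannot be increased, even near the rest state. An assumption on the zeros of $b$ is necessary: near certain shear flows whose magnetic field vanishes on a layer, the system is ill-posed in every Gevrey class of index larger than $1$.
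\end{abstract}
\maketitle

\section{Introduction.}
We consider a viscous conducting fluid confined to a thin layer, in a regime where the displacement current is retained. The magnetic field then obeys a damped wave equation, and the equations lose their horizontal diffusion as the layer becomes thin. Liu, Paicu and Zhang \cite{LPZ} justified this limit for a magnetic field in the plane of the flow, and Raees and Zhao \cite{RZ} did so for a transverse field. Both works perturb a nonzero background field. Our aim is to find out how much of this assumption the transverse problem needs.

\subsection{The re-scaled equations and the hydrostatic system.}
Let $\Omega=\mathbb X\times(0,1)$, where $\mathbb X=\R$ or $\mathbb X=\T=\R/2\pi\mathbb Z$. Fix $\alpha,\beta,\gamma>0$, and write $\bu=(u,v)$ and $\Delta_\ep=\ep^2\pa_x^2+\pa_y^2$. We take as our model the system exactly as it is written in \cite{RZ}:
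\begin{equation}\label{eq:RZ}
\begin{cases}
\pa_tu+\bu\cdot\nabla u-\Delta_\ep u+\pa_xp=\alpha(fb-ub^2),\\
\ep^2(\pa_tv+\bu\cdot\nabla v-\Delta_\ep v)+\pa_yp=-\alpha(eb+vb^2),\\
\pa_xu+\pa_yv=\pa_xe+\pa_yf=0,\qquad \pa_tb+\pa_xf-\pa_ye=0,\\
\beta\pa_t^2b+\pa_tb-\gamma\Delta_\ep b+\bu\cdot\nabla b=0,
\end{cases}
\end{equation}
with $u=v=f=\pa_ye=0$ and $b=1$ on the walls $y=0,1$. The hydrostatic system is the case $\ep=0$.

Put $h=b-1$, and let $\Phi_h$ solve $\Delta\Phi_h=\pa_th$ with $\Phi_h=0$ on the walls. Then $(e,f)=(\pa_y\Phi_h,-\pa_x\Phi_h)$. On $\T$ the equations do not determine the mean of $e$, and we set it equal to zero. With $I_\ep=\operatorname{diag}(1,\ep^2)$, the system becomes
\begin{equation}\label{eq:main}
\begin{cases}
I_\ep(\pa_t\bu+\bu\cdot\nabla\bu-\Delta_\ep\bu)+\nabla p+\alpha b^2\bu+\alpha b\nabla\Phi_h=0,\qquad\operatorname{div}\bu=0,\\
\beta\pa_t^2h+\pa_th-\gamma\Delta_\ep h+\bu\cdot\nabla h=0,\\
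(\bu,h)|_{y=0,1}=0,\qquad (u,h,\pa_th)|_{t=0}=Z_\inn=(u_\inn,h_\inn,h_1).
\end{cases}
\end{equation}
In the variables of \cite{RZ}, $h_1=\pa_ye_\inn-\pa_xf_\inn$. We write $b_\inn=1+h_\inn$.

\subsection{Main results.}
Without a magnetic field, the hydrostatic Navier-Stokes equations are linearly ill-posed outside the analytic class, by a result of Renardy \cite{Ren}. Gevrey results are available for convex profiles \cite{GMV,WW}. For the hydrostatic Euler equations, Han-Kwan and Nguyen \cite{HN} proved nonlinear ill-posedness.

For MHD boundary layers, a tangential field that does not vanish gives Sobolev well-posedness \cite{LXY,LWXY}. A degenerate field can lead to linear ill-posedness in Sobolev spaces \cite{LWXY}. See \cite{LY} for a Gevrey theory of these layers, and \cite{LX} for the hydrostatic MHD-wave system.

For \eqref{eq:RZ}, the only earlier work we know is \cite{RZ}. It proves uniform local well-posedness in Gevrey-2 and convergence at the rate $\ep^2$ when $h_\inn$ is small, and global existence when all the data are small. It also exhibits growth like $e^{t\sqrt{|k|}}$ for the linear wave equation with a prescribed Poiseuille velocity. We use two observations from \cite{RZ}. The term $b^2v$ damps the vertical velocity, and a decreasing Gevrey-2 radius compensates for the term $u\pa_xh$ in the wave equation (see also \cite{LPZ}).

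A new difficulty appears where $b$ changes sign. At horizontal frequency $\xi$, damping and viscosity together dissipate at the rate $|\xi|^{2/3}$ near a simple zero of $b$. The term $v\pa_yu$ produces energy at the same rate, so the usual energy estimate requires the shear to be small there. We construct an equivalent energy that works for every size of the shear.

\subsubsection{Notation and conventions.}
Let $\Lambda=\jb{D_x}$, and let $\hat\phi(\xi,y)$ be the Fourier transform in $x$. We set
\[
\|\phi\|_{s,p}=\big\|\jb\xi^s\|\hat\phi(\xi,\cdot)\|_{L^p_y}\big\|_{L^2_\xi},\quad
\|\phi\|_s=\|\phi\|_{s,2},\quad \|\phi\|=\|\phi\|_0,\quad
\|\phi\|_{\mathcal G^\delta}=\|e^{\delta\Lambda^{1/2}}\phi\|.
\]
The $L^2$ inner product is $\jb{\cdot,\cdot}$. We write $\nabla_\ep=(\ep\pa_x,\pa_y)$, and $\bw_\ep=(w_1,\ep w_2)$ for a vector field $\bw$. A state is a triple $Z=(u,h,\pa_th)$ such that $u,h$ vanish on the walls and $\pa_x\int_0^1u\,dy=0$. We measure it by
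\[
\|Z\|_{\mathcal X^\delta}=\|(\pa_yu,\pa_yh,\pa_th)\|_{\mathcal G^\delta},\qquad
\|Z\|_{\mathcal Y^\delta}=\|(u,\pa_yh,\pa_th)\|_{\mathcal G^\delta}.
\]
In the subspace $\mathcal X^\delta_+\subset\mathcal X^\delta$ we require that $\pa_th$ also vanish on the walls, and we add $\|(\pa_y^2u,\pa_y^2h,\pa_y\pa_th)\|_{\mathcal G^\delta}$ to the norm. A \emph{Gevrey-2 solution} is a weak solution of \eqref{eq:main} with $Z\in L^\infty_t\mathcal X^\delta$ and $\pa_tu\in L^2_t\mathcal G^\delta$ for some $\delta>0$. Constants $c,C>0$ may depend on $\alpha,\beta,\gamma$, but never on $\ep$.

\subsubsection{Statements of the theorems.}
\begin{theorem}[Local well-posedness]\label{thm:LWP}
Let $0<\delta<\delta_0$ and $Z_\inn\in\mathcal X^{\delta_0}$. Assume one of the following:
\begin{itemize}
\item[(H1)] $\inf_\Omega b_\inn>0$;
\item[(H2)] $\mathbb X=\T$, $Z_\inn\in\mathcal X_+^{\delta_0}$, $u_\inn,b_\inn\in C^\infty(\overline\Omega)$, and $\pa_yb_\inn\ne0$ wherever $b_\inn=0$.
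\end{itemize}
Then there are $T,C>0$ such that, for every $\ep\in[0,1]$, the system \eqref{eq:main} has a unique Gevrey-2 solution $Z^\ep$ on $[0,T]$, and
\begin{equation}\label{eq:bound}
\sup_{t\le T}\|Z^\ep(t)\|_{\mathcal X^\delta}^2+\int_0^T\|\pa_tu^\ep\|_{\mathcal G^\delta}^2\,dt\le C.
\end{equation}
The same $T,C$ serve for all data in a neighbourhood of $Z_\inn$, taken in $\mathcal X^{\delta_0}$ under {\rm(H1)} and in $\mathcal X_+^{\delta_0}$ under {\rm(H2)}. On this neighbourhood the solution map is Lipschitz from $\mathcal Y^{\delta_0}$ to $L^\infty(0,T;\mathcal Y^\delta)$, uniformly in $\ep$. Under {\rm(H1)}, $T$ and $C$ depend only on $\delta,\delta_0$, an upper bound for $\|Z_\inn\|_{\mathcal X^{\delta_0}}$ and a positive lower bound for $b_\inn$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{RZ} the smallness hypothesis is stated for $h_\inn$. It is used for $\pa_yh_\inn$ in Lemma 2.1 of that paper, and the conclusion there also requires this at $t=0$. Thus $b_\inn$ is uniformly close to $1$, and (H1) holds. Since $\delta<\delta_0$ is arbitrary, the Sobolev corrections in the norms of \cite{RZ} play no role here.
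\end{remark}

\begin{theorem}[Convergence rate]\label{thm:rate}
The time $T$ in Theorem \ref{thm:LWP} can be chosen so that
\[
\sup_{t\le T}\|Z^\ep(t)-Z^0(t)\|_{\mathcal Y^\delta}\le C\ep^2 .
\]
If $\pa_xh_\inn\not\equiv0$, then $\sup_{t\le T}\|(u^\ep-u^0,h^\ep-h^0)\|\ge c\,\ep^2$ for all small $\ep$.
\end{theorem}

It is natural to ask whether Theorem \ref{thm:LWP} holds in a larger Gevrey class, or with no assumption on $b_\inn$. Both answers are negative. Take $\mathbb X=\T$ and $\ep=0$, and let $s_*$ be the absolute integer fixed in Proposition \ref{prop:nonlinear}. We say that \emph{norm inflation occurs at $Z_*$ above the index $\sigma_0$} if the following holds for every $T>0$. There are times $t_k\in(0,T]$ and Gevrey-2 solutions $Z_k$ on $[0,t_k]$, analytic in $x$ and with $\inf b_k>0$, such that
\begin{gather}
\|e^{R\Lambda^{1/\sigma}}\pa_y^r(Z_k(0)-Z_*)\|\to0\quad\text{for all }\sigma>\sigma_0,\ R>0,\ r\ge0,\label{eq:small}\\
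\|\pa_x^{s_*}(u_k,\pa_yh_k,\pa_th_k)(t_k)\|\to\infty.\label{eq:large}
\end{gather}

\begin{theorem}[Ill-posedness beyond Gevrey-2]\label{thm:ill1}
For every $a_0>0$, however small, norm inflation occurs at $(a_0\sin\pi y,0,0)$ above the index $2$.
\end{theorem}

\begin{theorem}[Ill-posedness for a vanishing field]\label{thm:ill2}
Let $I$ be an open interval with $\bar I\subset(0,1)$. Let $B_0\in C^\infty([0,1])$ vanish on $\bar I$, be positive elsewhere, and equal $1$ near the walls. Let $U_0\in C_c^\infty(0,1)$ satisfy
\begin{equation}\label{eq:Ray}
\int_I(\lambda+iU_0(y))^{-2}\,dy=0\quad\text{for some $\lambda$ with }\re\lambda>0 .
\end{equation}
Then norm inflation occurs at $(U_0,B_0-1,0)$ above the index $1$. Moreover, for any $\delta_0,\delta,T,C>0$, the bound \eqref{eq:bound} cannot hold for all $\ep\in(0,1]$ and all data in an $\mathcal X_+^{\delta_0}$-neighbourhood of this state.
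\end{theorem}

\begin{remark}
Condition \eqref{eq:Ray} is the hydrostatic instability criterion used in \cite{Ren}. It holds if, on $I$, the function $U_0$ is odd about the midpoint, $|U_0|\le1$, and $|U_0|=1$ outside a set of small relative measure. Indeed, for real $\lambda$ the integral is then $\int_I(\lambda^2-U_0^2)(\lambda^2+U_0^2)^{-2}$, which changes sign between $\lambda=\frac12$ and $\lambda=2$.

The condition is preserved if $U_0|_I$ is multiplied by a positive constant or shifted by a constant. Hence the pairs $(U_0,B_0)$ of Theorem \ref{thm:ill2} are $H^1$-dense among the profiles $(U,B)$ with the prescribed wall values and $\min B=0$. So, for a shear state $(U(y),B(y)-1,0)$ on $\T$ with $B\ge0$, the conclusion of Theorem \ref{thm:LWP} holds on an $\mathcal X^{\delta_0}$-neighbourhood if and only if $\min B>0$.
\end{remark}

\begin{remark}
Theorems \ref{thm:ill1} and \ref{thm:ill2} rule out locally uniform bounds and continuous dependence. They do not assert non-existence for a single datum. We leave open the case of smooth fields with zeros of finite order at least two in $y$. On $\R$, a field that changes sign and tends to $1$ at infinity has a point where $b=\pa_yb=0$. This is why (H2) is stated on $\T$.
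\end{remark}

\section{Local well-posedness in Gevrey-2 class}\label{sec:LWP}
Fix $Z_\inn$ as in Theorem \ref{thm:LWP}. In this section we prove \eqref{eq:bound} for $\ep>0$. Call a real field $\bw$ \emph{admissible} if it is divergence free, vanishes on the walls, and $\|\pa_yw_1\|_s<\infty$ for all $s$. Then $w_2=-\int_0^y\pa_xw_1$, so
\begin{equation}\label{eq:div}
\|w_2\|_{s-1}\le\|w_2\|_{s-1,\infty}\le\|w_1\|_s .
\end{equation}

\subsection{An energy for the velocity.}
Let $U,H$ vanish on the walls, with $\|\pa_y(U,H)\|_6\le M$. Put $B=1+H$ and $[F]=\|\pa_yF\|_{6,\infty}$. We assume
\begin{equation}\label{eq:cond}
B\ge\tfrac12\inf b_\inn\ \text{ under (H1)},\qquad
\iota:=[U-u_\inn]+[B-b_\inn]\le\iota_0\ \text{ under (H2)}.
\end{equation}
Under (H2), the small number $\iota_0\le1$ and all constants in this subsection depend only on $u_\inn$ and $b_\inn$. Define
\begin{align*}
D(\bw)^2&=\|\nabla_\ep\bw_\ep\|^2+\alpha\|Bw_2\|^2,\\
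\mathfrak a(\bw,\bw')&=\jb{U\pa_x\bw_\ep,\bw'_\ep}+\jb{U_yw_2,w_1'}+\jb{\nabla_\ep\bw_\ep,\nabla_\ep\bw'_\ep}+\alpha\jb{Bw_2,Bw_2'} .
\end{align*}

\begin{lemma}\label{lem:sub}
For admissible $\bw$, we have
$\|\bw_\ep\|_{1/3}+\|w_2\|_{-1/3}+\|w_2\|_{-1/2,\infty}\le CD(\bw)$.
\end{lemma}
\begin{proof}
Write $D=D(\bw)$ and $X=\|w_2\|_{-1/3}$. The divergence condition and integration in $y$ give
\[
|\xi|\|\hat w_1\|_{L^2_y}^2\le\|\hat w_2\|_{L^2_y}\|\pa_y\hat w_1\|_{L^2_y},\qquad
\|\hat w_2\|^2_{L^\infty_y}\le2|\xi|\|\hat w_2\|_{L^2_y}\|\hat w_1\|_{L^2_y}.
\]
Also $\|\ep w_2\|_{1/3}^2\le X\|\ep^2w_2\|_1$. With Poincar\'e's inequality we get
\begin{equation}\label{eq:sub}
\|\bw_\ep\|_{1/3}^2\le C(D^2+XD),\qquad\|w_2\|_{-1/2,\infty}^2\le2X\|w_1\|_{1/3}.
\end{equation}
It remains to show $X\le CD$, which is clear under (H1).

Under (H2), put $\vartheta=\pa_yb_\inn$ and $\phi=\Lambda^{-1/3}w_2$. For small $\iota_0$ we have $\vartheta B_y+B^2\ge c$. Therefore
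\[
cX^2\le\int_\Omega(\vartheta B_y+B^2)\phi^2=\jb{B\phi,B\phi-\vartheta_y\phi-2\vartheta\phi_y}\le C\|B\phi\|_{1/3}\|\phi_y\|_{-1/3}.
\]
By \eqref{eq:A4} and \eqref{eq:div}, $\|B\phi\|_{1/3}\le\|Bw_2\|+C\|w_2\|_{-1}\le CD$. Moreover $\|\phi_y\|_{-1/3}\le\|w_1\|_{1/3}$. So \eqref{eq:sub} gives $X^2\le CD(D^2+XD)^{1/2}$, and hence $X\le CD$.
\end{proof}

Call a quantity \emph{negligible} if, for every $\theta>0$, its absolute value is at most $\theta D(\bw)^2+C_\theta\|\bw_\ep\|^2$. By Lemma \ref{lem:sub}, \eqref{eq:div} and interpolation,
\begin{equation}\label{eq:neg}
D(\bw)\big(\|\bw_\ep\|_{1/6}+\|w_2\|_{-1/2}\big)\quad\text{is negligible.}
\end{equation}

The next proposition is the main step. Bounded weights that absorb a borderline term go back to Alinhac \cite{Ali}, and are standard in Fourier variables near Couette flow \cite{BVW}. Here the weight does not commute with the damping. We choose it so that the two resulting commutators complete a square.

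\begin{proposition}\label{prop:S}
If $\iota_0$ is small, there is a linear operator $S$ on admissible fields, depending only on $\ep,u_\inn,b_\inn$, such that $\jb{\bw_\ep,(S\bw')_\ep}$ is symmetric in $\bw,\bw'$ and
\begin{gather}
\jb{\bw_\ep,(S\bw)_\ep}\ge c\|\bw_\ep\|^2,\qquad\|(S\bw)_\ep\|\le C\|\bw_\ep\|,\qquad D(S\bw)\le CD(\bw),\label{eq:Sa}\\
\mathfrak a(\bw,S\bw)\ge cD(\bw)^2-C\|\bw_\ep\|^2.\label{eq:Sb}
\end{gather}
\end{proposition}
\begin{proof}
Under (H1), take $S$ to be the identity. The first term of $\mathfrak a(\bw,\bw)$ is $-\frac12\jb{U_x\bw_\ep,\bw_\ep}$. The second is bounded by $CM\|w_2\|\|w_1\|^{1/2}\|\pa_yw_1\|^{1/2}$. Both are negligible, and \eqref{eq:Sb} follows.

Assume (H2). We work on $\T\times\R$ with the symbol classes $S^r$ and the operator classes $\Psi^r$ of the Appendix. Let $\bar U,\bar B$ be smooth extensions of $u_\inn,b_\inn$ that are bounded with all their derivatives. Extend $U-\bar U$, $B-\bar B$ and $\bw$ by zero. Write $D=D(\bw)$ and $\rho=\eta^2+\ep^2\xi^2$, where $\eta$ is dual to $y$.

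\emph{Step 1: the weight.} By (H2) there is $a\in C_c^\infty(\Omega)$ such that $a_*:=\alpha a\bar B_y^2$ equals $\bar U_y$ near $\{b_\inn=0\}$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R_0\ge1$ put
\[
\Gamma=\frac{\eta\rho}{3\xi}\,\chi\Big(\frac1{R_0}\log\frac{\rho}{|\xi|^{2/3}}\Big)\big(1-\chi(2|\xi|)\big),\qquad m=e^{a(x,y)\Gamma(\xi,\eta)} .
\]
We have $\Gamma\in S^0$ and $\Gamma/\rho\in S^{-2/3}$. Hence $c\le m\le C$, $m-1\in S^0$ and $(m-1)/\rho\in S^{-2/3}$. These symbols are real and even in $(\xi,\eta)$, so their operators preserve real functions. For a function $F(x,y)$ set
\[
\Sigma[F]=m\rho^2+F\xi\Big(\frac12\rho m_\eta-\eta m\Big)+\alpha\bar B_y^2\xi^2\Big(\frac12m_{\eta\eta}-\frac{m_\eta^2}m\Big).
\]
Substituting $m=e^{a\Gamma}$ gives the identity
\[
\frac{\Sigma[a_*]}m=\rho^2+\frac{aa_*}2\,\xi\Gamma_\eta(\rho-\xi\Gamma_\eta)+\frac{a_*}2\,\xi(\xi\Gamma_{\eta\eta}-2\eta).
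\]
Let $|\xi|\ge1$. Then $\xi\Gamma_\eta=(\eta^2+\frac13\ep^2\xi^2)\chi+\frac{2\eta^2}{3R_0}\chi'$, which lies within $C\rho/R_0$ of the interval $[0,\rho]$. Since $aa_*\ge0$, the second term is at least $-C\rho^2/R_0$. Next, $\xi\Gamma_{\eta\eta}-2\eta$ is $O(\rho^{1/2})$ and vanishes for $\rho\le e^{R_0}|\xi|^{2/3}$. So the third term is $O(e^{-3R_0/2}\rho^2)$. These constants do not depend on $R_0$, and we fix $R_0$ so that
\begin{equation}\label{eq:pos}
\Sigma[a_*]\ge\tfrac12m\rho^2\qquad(|\xi|\ge1).
\end{equation}

\emph{Step 2: the operator.} Let $\chi_0\in C_c^\infty(0,1)$ equal $1$ near the support of $a$. Let $N\in\Psi^{-2/3}$ be the symmetric part of $\chi_0\Op((m-1)/\rho)\chi_0$. With $\bd=(\pa_y,-\ep\pa_x)$ and $\bz=\bw_\ep$, define
\[
\phi=-N(\bd\cdot\bz),\qquad S\bw=\bw+(\phi_y,-\phi_x)+C_0\Lambda^{-2}\bw .
\]
This field is admissible, and $(S\bw)_\ep=(1+\mathbf Q+C_0\Lambda^{-2})\bz$ with $\mathbf Q=-\bd N\bd^{\top}$. The operator $\mathbf Q\in\Psi^0$ is symmetric. Its symbol is $\mathbf q=(m-1)\zeta\zeta^\top/\rho$, where $\zeta=(\eta,-\ep\xi)$. The eigenvalues of $1+\mathbf q$ are $1$ and $m$, so \eqref{eq:Gar} gives
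\[
\jb{\bz,(1+\mathbf Q)\bz}\ge c\|\bz\|^2-C\|\bz\|_{-1/6}^2.
\]
For large $C_0$, interpolation yields the first bound of \eqref{eq:Sa}. The second is immediate.

Let $\psi=\chi(y-1)\int_0^yw_1\,dy'$. Then $\psi_x=-w_2$. The difference $\bd\psi-\bz$ is smooth, independent of $x$, supported in $2\le y\le3$, and $O(\|w_1\|)$ in every Sobolev norm. It contributes only negligible terms below. By Lemma \ref{lem:sub} and \eqref{eq:neg},
\[
\|\psi\|_{2/3}+\|\Delta_\ep\psi\|\le CD,\qquad D\|\psi\|_{1/2}\text{ is negligible}.
\]
We have $\phi=P\psi$, where $P=-N\Delta_\ep\in\Psi^0$ has symbol $m-1$. Put $L=\sqrt\alpha B\pa_x$. Then $\|\nabla_\ep^2\phi\|\le C\|\psi\|_{2/3}$, and \eqref{eq:com} gives $\|L\phi\|\le\|PL\psi\|+\|[P,L]\psi\|\le CD$. Also $D(\Lambda^{-2}\bw)\le CD$ by \eqref{eq:div}. This proves \eqref{eq:Sa}.

\emph{Step 3: the principal part of $\mathfrak a$.} Write $X\approx Y$ if $X-Y$ is the sum of a negligible term and $O(\iota D^2)$. Write $\{q\}=\re\jb{\Op(q)\psi,\psi}$. The quadratic form at $\psi$ of any operator in $\Psi^1$ is negligible. For symmetric $Q$ we use the identity
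\begin{equation}\label{eq:skew}
2\jb{F\pa_xg,Qg}=\jb{[Q,F\pa_x]g,g}-\jb{F_xg,Qg}.
\end{equation}

In $\mathfrak a(\bw,\Lambda^{-2}\bw)$ the viscous term is nonnegative and the others are negligible. We therefore compute $\mathfrak a(\bw,\bw+(\phi_y,-\phi_x))$. By \eqref{eq:skew} and \eqref{eq:com}, its first term is
\[
\jb{U\pa_x\bz,(1+\mathbf Q)\bz}\approx\tfrac12\{\bar U_y\xi\,\zeta^\top\mathbf q_\eta\zeta\}=\tfrac12\{\bar U_y\xi\rho m_\eta\}.
\]
Up to negligible terms, its second and third terms are
\[
-\jb{U_y\psi_x,\pa_y(1+P)\psi}\approx-\{\bar U_y\xi\eta m\},\qquad
\jb{\Delta_\ep\psi,\Delta_\ep(1+P)\psi}\approx\{m\rho^2\}.
\]
For the damping term, put
\[
\varkappa=\sqrt\alpha\,\bar B_y\xi m_\eta/m=\sqrt\alpha\,a\bar B_y\,\xi\Gamma_\eta\in S^{2/3},\qquad J=L\psi-\Op(\varkappa)\psi .
\]
By \eqref{eq:com}, $\|L(1+P)\psi-(1+P)J\|\le C\iota\|\psi\|_{2/3}+C\|\psi\|_{1/3}$. Thus
\[
\jb{L\psi,L(1+P)\psi}\approx\jb{J,(1+P)J}+\jb{L\psi,\Op(m\varkappa)\psi}-\{m\varkappa^2\}.
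\]
Apply \eqref{eq:skew} and \eqref{eq:com} to the symmetric part of $\Op(m\varkappa)$. This shows that the middle term is $\approx\frac12\{\alpha\bar B_y^2\xi^2m_{\eta\eta}\}$. Adding the four terms, we find
\begin{equation}\label{eq:principal}
\mathfrak a(\bw,\bw+(\phi_y,-\phi_x))\approx\jb{J,(1+P)J}+\{\Sigma[\bar U_y]\}.
\end{equation}

\emph{Step 4: positivity.} By \eqref{eq:Gar}, $\jb{J,(1+P)J}\ge c\|J\|^2-C\|J\|_{-1/6}^2$. The last term is negligible, because $\|J\|\le CD$ and $\|J\|_{-1}\le C\|w_1\|$.

Let $\chi_1=\chi(\rho/(R_1\jb\xi^{2/3}))$, with $R_1$ so large that $\chi_1=1$ on the support of $\Gamma$. With $c_1=\frac12\inf m\le\frac12$ we have
\begin{align*}
\Sigma[\bar U_y]-c_1\rho^2={}&\chi_1(\Sigma[a_*]-c_1\rho^2)+(1-c_1)(1-\chi_1)\rho^2\\
&-(1-\chi_1)\bar U_y\xi\eta+(\bar U_y-a_*)\,\xi\,\chi_1(\tfrac12\rho m_\eta-\eta m).
\end{align*}
We estimate the four corresponding forms in order. The first is bounded below by a negligible quantity, by \eqref{eq:pos} and \eqref{eq:Gar}. The second is nonnegative. The third is $O(R_1^{-1/2}D^2)$, since $\jb\xi^{1/3}|\eta|\le R_1^{-1/2}\rho$ where $\chi_1\ne1$. For the fourth, note that $|\bar U_y-a_*|\le C|B|$ on $\Omega$ when $\iota_0$ is small. After one integration by parts in $x$, this form is at most $C_{R_1}(\|Bw_2\|+\|\psi\|)\|\psi\|_{1/3}$, which is negligible.

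Consequently, up to negligible terms,
\[
\mathfrak a(\bw,S\bw)\ge c(\|J\|^2+\|\Delta_\ep\psi\|^2)-C(\iota+R_1^{-1/2})D^2,
\]
with $c,C$ independent of $R_1$. Finally, $\varkappa$ is a bounded function of $(x,y)$ times a Fourier multiplier of size $O(\rho)$. So $\|L\psi\|\le\|J\|+C\|\Delta_\ep\psi\|$, and therefore $D^2\le C(\|J\|^2+\|\Delta_\ep\psi\|^2)$. Taking $R_1$ large and $\iota_0$ small proves \eqref{eq:Sb}.
\end{proof}

\subsection{Linear system.}
Let $\bU=(U,V)$ be admissible. Consider, for admissible $\bw$ and for $g$ vanishing on the walls,
\begin{equation}\label{eq:lin}
\begin{cases}
I_\ep(\pa_t\bw-\Delta_\ep\bw+\bU\cdot\nabla\bw+\bw\cdot\nabla\bU)+\nabla q+\alpha B^2\bw+g\bC+\alpha B\nabla\Phi_g=I_\ep\bF+\bF',\\
\beta\pa_t^2g+\pa_tg-\gamma\Delta_\ep g+\bU\cdot\nabla g+\bw\cdot\nabla H=G.
\end{cases}
\end{equation}
For $0<\delta_1\le\delta_0$ let $\A=e^{(\delta_1-Kt)\Lambda^{1/2}}$, and set
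\begin{align*}
|g|_s^2&=\beta\|\A\pa_tg\|_s^2+\gamma\|\A\nabla_\ep g\|_s^2+\|\A g\|_{s+1/2}^2,\qquad
\mathcal E=\|\A\bw_\ep\|^2+|g|_{-1/4}^2,\\
\mathcal D_s(\bw,g)&=\|\A\nabla_\ep\bw_\ep\|_s+\|\A\bw_\ep\|_{s+1/3}+\|\A w_2\|_{s-1/3}+|g|_s,\\
\mathcal S&=\|\A\bF_\ep\|+\|\A\bF'\|_{1/3}+\|\A G\|_{-1/2}.
\end{align*}
We consider solutions for which $\|\A(\pa_yw_1,\pa_yg,\pa_tg)\|_s\in L^\infty_t$ and $\|\A\pa_tw_1\|_s\in L^2_t$ for every $s$.

\begin{proposition}\label{prop:lin}
Assume \eqref{eq:cond} and $\|\A\pa_y(U,H)\|_6+\|\A\bC\|_{4,\infty}\le M$. There are $K,C$, depending only on $M,\delta_0$ and the constants of the previous subsection, such that
\[
\mathcal E(t)+\int_0^t\mathcal D_0(\bw,g)^2\le C\Big(\mathcal E(0)+\int_0^t\mathcal S^2\Big),\qquad t\le\min(1,\delta_1/K).
\]
\end{proposition}
\begin{proof}
Put $\tilde\bw=\A\bw$, $\bw'=S\tilde\bw$, $D=D(\tilde\bw)$ and $R_F=\A F\A^{-1}-F$. Apply $\A$ to the first equation and test with $\bw'$. This gives
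\[
\frac12\frac d{dt}\jb{\tilde\bw_\ep,\bw'_\ep}+\mathfrak a(\tilde\bw,\bw')+\mathrm I_1+\mathrm I_2+\mathrm I_3=\mathrm I_4,
\]
where
\begin{align*}
\mathrm I_1&=\jb{K\Lambda^{1/2}\tilde\bw_\ep+R_U\pa_x\tilde\bw_\ep,\bw'_\ep}+\jb{R_{U_y}\tilde w_2,w_1'},\\
\mathrm I_2&=\jb{\A(V\pa_y\bw_\ep+w_1\pa_x\bU_\ep),\bw'_\ep}+\jb{\A(\ep w_2V_y),\ep w_2'}+\alpha\jb{\A(B^2w_1),w_1'},\\
\mathrm I_3&=\alpha\jb{(BR_H+R_HB+R_H^2)\tilde w_2,w_2'},\\
\mathrm I_4&=\jb{\A(I_\ep\bF+\bF'-g\bC-\alpha B\nabla\Phi_g),\bw'} .
\end{align*}
By Lemma \ref{lem:prod}, Lemma \ref{lem:sub}, \eqref{eq:div} and \eqref{eq:Sa},
\begin{gather*}
|\mathrm I_1|\le C(1+K)\|\tilde\bw_\ep\|_{1/6}\|\bw'_\ep\|_{1/3},\qquad|\mathrm I_2|\le CD\|\bw_\ep'\|,\\
|\mathrm I_3|\le CD(\|\tilde w_2\|_{-1/2}+\|w_2'\|_{-1/2}),\qquad|\mathrm I_4|\le C(\mathcal S+|g|_0)D .
\end{gather*}
In $\mathrm I_1$ we placed $U_y$ in $L^2_y$ and used $\|\tilde w_2\|_{-5/6,\infty}\le\|\tilde w_1\|_{1/6}$. By \eqref{eq:neg} and \eqref{eq:Sa}, the first three terms are negligible.

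For the wave equation, the energy identity gives
\begin{align*}
\frac12\frac d{dt}|g|_{-1/4}^2+K|g|_0^2&\le\big(\|\A g\|_{1/2}+\|\A(G-\bU\cdot\nabla g-\bw\cdot\nabla H)\|_{-1/2}\big)\|\A\pa_tg\|\\
&\le C(|g|_0+D+\mathcal S)|g|_0 .
\end{align*}
Here $w_2H_y$ is estimated with $\|\tilde w_2\|_{-1/2,\infty}\le CD$. Adding the two estimates and using \eqref{eq:Sb}, we obtain
\[
\frac d{dt}\big(\jb{\tilde\bw_\ep,\bw'_\ep}+|g|_{-1/4}^2\big)+cD^2+2K|g|_0^2\le C_1|g|_0^2+C_K\|\tilde\bw_\ep\|^2+C\mathcal S^2,
\]
where $C_1$ does not depend on $K$. Take $K=C_1$. The result follows from Gronwall's inequality, \eqref{eq:Sa} and Lemma \ref{lem:sub}.
\end{proof}

\subsection{Uniform estimate for the nonlinear system.}
Write $\mathcal N=I_\ep(\bu\cdot\nabla\bu)+\alpha b^2\bu+\alpha b\nabla\Phi_h$. We first show that \eqref{eq:cond} persists for a uniform time.

\begin{lemma}\label{lem:persist}
Let $\ep\in[0,1]$, and let a Gevrey-2 solution satisfy $\|(\pa_yu,\pa_yh,\pa_th)\|_{30}\le M$ on $[0,T]$, with $T\le1$. Then $\|h(t)-h(t')\|_{L^\infty}\le C_M|t-t'|^{1/2}$. If also $\|Z(0)\|_{\mathcal X_+^{\delta_0}}\le M$, then
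\[
[u(t)-u(t')]+[h(t)-h(t')]\le C_{M,\delta_0}|t-t'|^{1/4}.
\]
\end{lemma}
\begin{proof}
The first bound follows by interpolating in $y$ between the bounds on $\pa_th$ and $\pa_yh$.

For the second, Lemma \ref{lem:prod} gives $\|\mathcal N\|_{28}\le C$. Testing the momentum equation with $\Lambda^{54}\pa_t\bu$ and using \eqref{eq:div}, we get $\int_0^T\|\pa_tu\|_{27}^2\le C$. Testing with $\Lambda^{40}(\bu-\bu(0))$, we get
\[
\|\bu_\ep(t)-\bu_\ep(0)\|_{20}\le Ct\big(\|\Delta_\ep\bu_\ep(0)\|_{20}+\sup\|\mathcal N\|_{21}\big)\le Ct.
\]
So the time difference quotients are bounded initially, which justifies differentiating the equation in time. The wave equation bounds $\pa_t^2h$ in $H^{-1}_y$, and hence $\|\nabla\pa_t\Phi_h\|_{20}\le C$. Therefore
\[
\frac12\frac d{dt}\|\pa_t\bu_\ep\|_{20}^2+\|\pa_y\pa_tu\|_{20}^2\le C\|\pa_t\mathcal N\|_{20}\|\pa_tu\|_{21}
\le C\big(1+\|\pa_tu\|_{22}+\|\pa_y\pa_tu\|_{20}\big)\|\pa_tu\|_{21}.
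\]
It follows that $\|\pa_t\bu_\ep\|_{20}\le C$.

Since $\pa_y^2v=-\pa_x\pa_yu$, the vertical momentum equation now gives $\|\pa_yp\|_{19}\le C$. The horizontal one bounds $\pa_y^2u$ in $\|\cdot\|_{18}$ up to a function of $(t,x)$. We bound that function by integrating against a fixed bump function in $y$. Thus $\|\pa_y^2u\|_{18}\le C$.

The time derivative of the wave equation has data of bounded energy, because $Z(0)\in\mathcal X_+^{\delta_0}$. Its source satisfies $\|\pa_t(\bu\cdot\nabla h)\|_{18}\le C(1+\|\pa_y\pa_th\|_{18})$. Hence $\|\pa_t^2h\|_{18}\le C$, and then $\|\pa_y^2h\|_{18}\le C$. We conclude with the inequality $\|\phi'\|_{L^\infty}\le C\|\phi\|_{L^2}^{1/4}\|\phi\|_{H^2}^{3/4}$ on $(0,1)$.
\end{proof}

Fix $\ep>0$ and $\delta<\delta_1<\delta_0$. After rescaling $y$, the linear part of \eqref{eq:main} consists of the Stokes and damped wave equations in a strip. Their propagators commute with multipliers in $x$. The Stokes semigroup maps $L^2$ to $H^1_0$ with norm $O(t^{-1/2})$, and the wave propagator is bounded in the energy space. By \eqref{eq:A2}, Duhamel's formula is therefore a contraction, for a short time depending on $\ep$, in the norm
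\[
\sup_t\|e^{\delta_1\Lambda^{1/2}}(\nabla\bu,\nabla h,\pa_th)\|_1.
\]
Since \eqref{eq:A2} is linear in the highest norm, all further $x$-derivatives persist. Restarting with the current radius $\delta_1-Kt$, we continue the solution as long as this radius is positive and
\[
\mathrm E(t)=\|\A\nabla_\ep\bu_\ep\|_{30}^2+\beta\|\A\pa_th\|_{30}^2+\gamma\|\A\nabla_\ep h\|_{30}^2
\]
stays bounded.

Let $M_0=2+\sup\mathrm E(0)$, the supremum being over $\ep$ and over a small neighbourhood of $Z_\inn$. Suppose that $\mathrm E\le M_0$ on $[0,t]\subset[0,T]$. The coefficients
\[
\bU=\bu,\qquad H=h,\qquad\bC=\alpha(2b\bu+\nabla\Phi_h)
\]
then obey the bound in Proposition \ref{prop:lin} with $M=M(M_0)$. This fixes $K$. We take $T\le\min(1,(\delta_1-\delta)/K)$, and so small that Lemma \ref{lem:persist} gives \eqref{eq:cond} with a fixed margin.

\subsubsection{Control on the highest derivatives.}
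The pair $(\bw,g)=\pa_x^{40}(\bu,h)$ solves \eqref{eq:lin}. The sources are the terms of Leibniz' formula in which every factor carries at most $39$ derivatives. At most one factor carries more than $20$, and the others are bounded in terms of $M_0$ in the norms required by \eqref{eq:A1}. Hence
\begin{align*}
\|\A\bF_\ep\|&\le C\big(\|\A\bu_\ep\|_{40}+\|\A v\|_{39,\infty}+\|\A\pa_y\bu_\ep\|_{39}\big),\\
\|\A\bF'\|_{1/3}&\le C\|\A(\bu,h,\nabla\Phi_h)\|_{39+1/3},\\
\|\A G\|_{-1/2}&\le C\big(\|\A(u,\nabla h)\|_{39-1/2}+\|\A v\|_{39-1/2,\infty}\big).
\end{align*}
Thus $\mathcal S\le C\mathcal D_{40-1/3}(\bu,h)$. By interpolation and $\mathcal D_0(\bu,h)\le C$, we get $\mathcal S\le\theta\mathcal D_0(\bw,g)+C_\theta$ for every $\theta>0$. For small $\theta$, Proposition \ref{prop:lin} yields
\begin{equation}\label{eq:high}
\|\A u\|_{40}^2+|h|_{39}^2+\int_0^t\mathcal D_{40}(\bu,h)^2\le C .
\end{equation}

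\subsubsection{Control on $\mathrm E$ and conclusion.}
By \eqref{eq:high} and \eqref{eq:A2},
\[
\|\A\mathcal N\|_{31}+\|\A(\bu\cdot\nabla h)\|_{30}\le C(1+\|\A\pa_yu\|_{31}).
\]
Apply $\A\Lambda^{30}$ to \eqref{eq:main} and test with $\A\Lambda^{30}\pa_t(\bu,h)$. Using \eqref{eq:div} for $\pa_tv$, and $\|\cdot\|_{31}^2\le\|\cdot\|_{30}\|\cdot\|_{32}$, we find
\[
\frac d{dt}\mathrm E+\|\A\pa_tu\|_{30}^2\le C(1+\|\A\pa_yu\|_{31}^2)\le C(1+\mathcal D_{40}(\bu,h)).
\]
By \eqref{eq:high}, $\mathrm E(t)+\int_0^t\|\A\pa_tu\|_{30}^2\le\mathrm E(0)+Ct^{1/2}$. If $CT^{1/2}\le1$, this improves the assumption $\mathrm E\le M_0$. The solution therefore exists on $[0,T]$ and satisfies \eqref{eq:bound}, with constants as described in Theorem \ref{thm:LWP}.

\section{Justification of the approximation in Gevrey-2 class}\label{sec:limit}
We now complete the proofs of Theorems \ref{thm:LWP} and \ref{thm:rate}.

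\subsection{The convergence process.}
Let $(\bu,h)$ and $(\bu',h')$ be solutions with parameters $\ep\ge\ep'$. Let $(\bw,g)$ be their difference and $(\bU,H)$ their average. Then \eqref{eq:lin} holds with $\bF=0$ and
\begin{gather*}
\bC=\alpha(2B\bU+\tfrac14g\bw+\nabla\Phi_H),\qquad G=\gamma(\ep^2-\ep'^2)\pa_x^2h',\qquad F'_1=(\ep^2-\ep'^2)\pa_x^2u',\\
F_2'=-(\ep^2-\ep'^2)(\pa_tv'+\bu'\cdot\nabla v'+\pa_x\pa_yu')+(\ep^4-\ep'^4)\pa_x^2v'.
\end{gather*}
Choose radii $\delta<\delta_1<\delta_2<\delta_0$, and take the solutions of Section \ref{sec:LWP} with $\delta_2$ in place of $\delta$. Condition \eqref{eq:cond} is convex, so it holds for $(U,B)$. By \eqref{eq:bound}, the coefficients are bounded as required and $\int_0^T\mathcal S^2\le C(\ep^2-\ep'^2)^2$. After decreasing $T$, Proposition \ref{prop:lin} gives
\begin{equation}\label{eq:Cauchy}
\sup_{t\le T}\|Z-Z'\|_{\mathcal Y^\delta}\le C\|Z(0)-Z'(0)\|_{\mathcal Y^{\delta_0}}+C(\ep^2-\ep'^2).
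\end{equation}
So $Z^\ep$ is Cauchy as $\ep\to0$. By \eqref{eq:bound} we may pass to the limit in each product. The limit $Z^0$ solves the hydrostatic system and satisfies \eqref{eq:bound} and \eqref{eq:Cauchy}. This proves existence for $\ep=0$, Lipschitz dependence, and the upper bound in Theorem \ref{thm:rate}.

\subsection{Uniqueness.}
Suppose that a second Gevrey-2 solution agrees with ours up to a time $t_1<T$. By Lemma \ref{lem:persist} and the margin in \eqref{eq:cond}, their average satisfies \eqref{eq:cond} for a short time after $t_1$. Apply Proposition \ref{prop:lin} from $t_1$, with $\delta_1$ smaller than the radii of both solutions. It shows that they agree beyond $t_1$, and Theorem \ref{thm:LWP} follows.

The same argument shows that two Gevrey-2 solutions with equal data coincide as long as one of them has $\inf b>0$.

\subsection{Optimality of the rate.}
Take $\ep'=0$ and equal data. The equation for $g$ is
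\[
\beta\pa_t^2g+\pa_tg-\gamma\Delta_\ep g+\operatorname{div}(g\bU+H\bw)=\gamma\ep^2\pa_x^2h^0 .
\]
Suppose that $\ep^{-2}(w_1,g)\to0$ in $L^\infty_tL^2$ along a sequence $\ep\to0$. Then $\ep^{-2}\|w_2\|_{-1}\to0$ as well. Dividing by $\ep^2$ and passing to the limit in distributions gives $\pa_x^2h^0=0$. Hence $\pa_xh_\inn=0$. This proves Theorem \ref{thm:rate}. \qed

\section{Ill-posedness}
In this section $\mathbb X=\T$ and $\ep=0$. Functions $U(t,y)$ and $B(t,y)=1+H(t,y)$ with the prescribed wall values give a solution of \eqref{eq:main} if
\begin{equation}\label{eq:shear}
\pa_tU-\pa_y^2U+\alpha B^2U=0,\qquad\beta\pa_t^2B+\pa_tB-\gamma\pa_y^2B=0 .
\end{equation}
A perturbation $W=(\bw,g)$ of this shear flow solves \eqref{eq:lin} with $\bU=(U,0)$ and $\bC=\alpha(2B\bU+\nabla\Phi_H)$. The right-hand sides are
\begin{equation}\label{eq:nl}
(F_1,F_2)=-(\bw\cdot\nabla w_1,0)-\alpha g\big((2B+g)\bw+g\bU+\nabla\Phi_g\big),\qquad G=-\bw\cdot\nabla g .
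\end{equation}

The linear system decouples into the modes $e^{inx}$. On a single mode, $\|\cdot\|$ is the norm of $L^2(0,1)$, and we put
\[
E_n=\|w_1\|^2+\jb n^{-2/3}(\beta\|\pa_tg\|^2+\gamma\|\pa_yg\|^2)+\jb n^{2/3}\|g\|^2 .
\]
Let $(U,B)$ be bounded in $C^2$. We have $\|w_2\|\le|n|\|w_1\|$ and $\jb n\|\nabla\Phi_g\|\le C\|\pa_tg\|$. So, for arbitrary sources, the energy identities give
\begin{equation}\label{eq:E1}
\tfrac12\dot E_n+\|\pa_yw_1\|^2+\alpha\|Bw_2\|^2\le C\|w_1\|\|w_2\|+C\jb n^{2/3}E_n+C\|(F_1,G)\|E_n^{1/2}+\|F_2\|\|w_2\| .
\end{equation}
If $B\ge ck^{-1/2}$, it follows that
\begin{equation}\label{eq:E2}
\dot E_n+\|\pa_yw_1\|^2+\frac ck\|w_2\|^2\le C(k+\jb n^{2/3})E_n+C\|(F_1,G)\|E_n^{1/2}+Ck\|F_2\|^2 .
\end{equation}
Testing with $\pa_t\bw$ instead, and treating all terms except $\pa_tw_1-\pa_y^2w_1$ and the pressure as forces, we get
\begin{equation}\label{eq:E3}
\frac d{dt}\|\pa_yw_1\|^2+\|\pa_tw_1\|^2\le C\|F_1\|^2+C\jb n^2(E_n+\|w_2\|^2+\|F_2\|^2).
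\end{equation}

\subsection{From linear growth to norm inflation.}
We follow the strategy of Grenier \cite{Gre}, M\'etivier \cite{Met} and Han-Kwan and Nguyen \cite{HN}, which is to correct a growing mode in a space of analytic functions. Our backgrounds depend on $t$ and $k$, and the damping is quasilinear, so we give the full argument.

\begin{proposition}\label{prop:nonlinear}
There is an absolute integer $s_*$ with the following property. Let $0<T\le1$. For each large integer $k$, let $(U,B)$ be a smooth solution of \eqref{eq:shear} on $[0,T]$, bounded in $C^2$ uniformly in $k$, with $B\ge ck^{-1/2}$. Let $\mu=\mu_k\ge c\sqrt k$ and $p_j=\max(|j|,2)$. Suppose that the linear system without sources has these two properties:
\begin{itemize}
\item[(U)] $E_{jk}(t)\le Ck^2e^{2p_j\mu(t-s)}E_{jk}(s)$ for $|j|\le k^2$ and $0\le s\le t\le T$.
\item[(L)] Some solution $W^\sharp$ on the mode $k$ has data in $C_c^\infty(0,1)$ with $C^r$ norms $O_r(k^{r+1})$, and satisfies $E_k^\sharp(T)^{1/2}\ge e^{\mu(T+c)}$.
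\end{itemize}
Then there are $t_k\in(0,T]$ and Gevrey-2 solutions $Z_k$ on $[0,t_k]$, analytic in $x$ and with $\inf b_k>0$, for which \eqref{eq:large} holds. Their data differ from those of the shear flow only in the modes $\pm k$, by $O_r(k^{r+1}e^{-c\mu})$ in $C^r_y$.
\end{proposition}
\begin{proof}
Write $X\preceq Y$ if $X\le Ck^{N}Y$ with an absolute exponent $N$. Let $t_k$ maximize $e^{-\mu t}E_k^\sharp(t)^{1/2}$ on $[0,T]$. The maximum is at least $e^{c\mu}$, so $t_k>0$. For an integer $\ell$ to be chosen, put
\[
W^1=k^{-\ell}E_k^\sharp(t_k)^{-1/2}\,2\re(e^{ikx}W^\sharp),\qquad\Theta(t)=\tfrac12e^{-\mu(t_k-t)}\le\tfrac12\quad(t\le t_k).
\]
The data of $W^1$ have the stated size. For the mode $n=jk$ of a $2\pi/k$-periodic perturbation, define
\[
a_j=\jb j^{1/2}E_n^{1/2}+\|\pa_yw_1\|+\|w_2\|,\quad l_j=E_n^{1/2}+\|\pa_yw_1\|,\quad f_j=\jb j^{-1/2}\|(F_1,G)\|+\|F_2\| .
\]
With $q_j=\max(|j|,1)$ and time norms taken over $[0,t_k]$, set
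\[
\|W\|_*=\sum_j\Big(\jb j^3\|\Theta^{-q_j}a_j\|_{L^2_t}+\jb j\|\Theta^{-q_j}l_j\|_{L^\infty_t}\Big).
\]
By the choice of $t_k$, the energy of $W^1$ satisfies $E_k^{1/2}\le2k^{-\ell}\Theta$. Its data satisfy $\|\pa_yw_1(0)\|\preceq k^{-\ell}\Theta(0)$. With \eqref{eq:E3} this gives $\|W^1\|_*\preceq k^{-\ell}$.

\emph{Linear estimate.} We claim that the linear solution with zero data satisfies
\begin{equation}\label{eq:maxreg}
\|\Theta^{-p_j}a_j\|_{L^2_t}+\jb j^{-1}\|\Theta^{-p_j}l_j\|_{L^\infty_t}\preceq\|\Theta^{-p_j}f_j\|_{L^2_t}.
\end{equation}
For $|j|>k^2$ we have $k+\jb n^{2/3}\le3|j|$. Multiply \eqref{eq:E2} by $\Theta^{-2p_j}$. Differentiating the weight produces the good term $2|j|\mu E_n$, which absorbs the first term on the right. This bounds $\Theta^{-p_j}a_j$ in $L^2_t$ and $\Theta^{-p_j}E_n^{1/2}$ in $L^\infty_t$.

For $|j|\le k^2$, powers of $n$ are harmless. Modulo a gradient, $(0,F_2)$ equals $(-in\int_0^yF_2,0)$. So (U) and Duhamel's formula bound $\Theta^{-p_j}E_n^{1/2}$ in $L^\infty_t$, and then \eqref{eq:E2} bounds $\Theta^{-p_j}a_j$ in $L^2_t$. In both ranges \eqref{eq:E3} gives the remaining bound on $\pa_yw_1$, because $\Theta^{-1}$ decreases.

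\emph{Nonlinear estimate.} On the mode $jk$ we have
\[
\|(\bw,g,\nabla\Phi_g)\|_{L^\infty_y}+\|(\nabla w_1,\nabla g)\|\preceq\min(\jb j^{1/2}a_j,\jb jl_j),\qquad\|(\bw,g,\nabla\Phi_g)\|\le Ca_j .
\]
Consider a product in \eqref{eq:nl} of two or three modes $j_i$ with sum $j$. Then $\sum q_{j_i}\ge p_j$, so $\Theta^{-p_j}\le\prod\Theta^{-q_{j_i}}$. Estimate the factor of highest frequency in $L^2_t$ using $a_{j_i}$, and the others in $L^\infty_t$ using $\jb{j_i}l_{j_i}$. The transport terms occur only in $F_1$ and $G$, where the factor $\jb j^{-1/2}$ in $f_j$ compensates for the loss $\jb{j_i}^{1/2}$. The other terms have no loss, by the second inequality. Hence
\[
\sum_j\jb j^3\|\Theta^{-p_j}f_j\|_{L^2_t}\preceq\|W\|_*^2+\|W\|_*^3 .
\]
Multilinearity gives the corresponding estimate for differences.

\emph{Conclusion.} Fix $\ell$ large, depending only on the absolute exponents above. For large $k$, the contraction principle gives a real nonlinear solution $W$ with the data of $W^1$ and $\|W-W^1\|_*\preceq k^{-2\ell}$. Its modes decay like $2^{-|j|}$, so it is analytic in $x$, and \eqref{eq:E3} controls $\pa_tw_1$. Also $\|g\|_{L^\infty}\preceq k^{-\ell}$, so $\inf(B+g)>0$. At the time $t_k$, the mode $k$ of $W$ satisfies
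\[
\tfrac12k^{-\ell}\le E_k^{1/2}\le Ck^{1/3}\|(w_1,\pa_yg,\pa_tg)\|.
\]
This proves \eqref{eq:large} with $s_*=\ell+1$.
\end{proof}

It suffices to prove Theorems \ref{thm:ill1} and \ref{thm:ill2} for small $T$. We do so by checking (U) and (L).

\subsection{Ill-posedness in Gevrey-$2+$ class.}
\begin{proof}[Proof of Theorem \ref{thm:ill1}]
Take $B=1$ and $U=a(t)\sin\pi y$, with $a(t)=a_0e^{-(\pi^2+\alpha)t}$. The linear equation for $g$ decouples:
\[
\beta\pa_t^2g+\pa_tg-\gamma\pa_y^2g+inUg=G .
\]
Put $\mathsf E=\beta\|\pa_tg\|^2+\gamma\|\pa_yg\|^2+|n|a\|g\|^2$ and $\lambda_n(t)=\sqrt{|n|a(t)/(2\beta)}$. Since $\dot a\le0$ and $\big||n|a-inU\big|\le\sqrt2|n|a$, we have
\begin{equation}\label{eq:wave}
\frac d{dt}\mathsf E^{1/2}\le\lambda_n\mathsf E^{1/2}+\beta^{-1/2}\|G\| .
\end{equation}
In the velocity equation, $B\nabla\Phi_g$ is now a gradient and $w_2$ is uniformly damped. So, without sources, $\frac d{dt}\|w_1\|^2\le C(\|w_1\|^2+\|g\|^2)$. Therefore
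\[
E_n(t)\le C\jb n^{2/3}e^{2\lambda_n(0)(t-s)}E_n(s).
\]
Since $\sqrt{|j|}\le\frac34p_j$, property (U) holds with $\mu=\frac34\lambda_k(0)$.

For (L) we concentrate at the maximum of $U$ on the scale $k^{-1/4}$, as in the linear example of \cite{RZ}. Fix a nonzero $\varphi\in C_c^\infty(\R)$ and set
\[
g^a=k^{1/8}\varphi\big(k^{1/4}(y-\tfrac12)\big)\exp\Big((1-i)\int_0^t\lambda_k\Big).
\]
We have $\beta(1-i)^2\lambda_k^2=-ika$, and $\sin\pi y-1=O(k^{-1/2})$ on the support of $g^a$. So $g^a$ solves the equation with a source of norm at most $C\sqrt k\,e^{\int_0^t\lambda_k}$. Let $g$ be the exact solution with the same data, and take $w_1(0)=0$. By \eqref{eq:wave}, at time $T$,
\[
\mathsf E[g]^{1/2}\ge\mathsf E[g^a]^{1/2}-\mathsf E[g-g^a]^{1/2}\ge(c-CT)\sqrt k\,e^{\int_0^T\lambda_k}.
\]
For small $T$ and large $k$ this gives $E_k(T)^{1/2}\ge e^{\frac78\lambda_k(0)T}$, which is (L). The initial perturbation in Proposition \ref{prop:nonlinear} has size $e^{-c\sqrt k}$. So \eqref{eq:small} holds with $\sigma_0=2$.
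\end{proof}

\subsection{Ill-posedness for a vanishing magnetic field.}
We lift the field to a level of order $k^{-1/2}$ on $I$. At frequencies of order $k$, the surrounding field then acts as a wall, and a limit problem on $I$ governs the growth.

Equip $\mathcal H=H^1_0(I)$ with the inner product $(\psi,\phi)_{\mathcal H}=\int_I\psi'\bar\phi'$. For $d\ge0$, define a bounded operator $\mathcal L_d$ on $\mathcal H$ by
\[
(\mathcal L_d\psi,\phi)_{\mathcal H}=-i\int_I(U_0\psi'-U_0'\psi)\bar\phi'-d\int_I\psi\bar\phi .
\]
It is a compact perturbation of a skew-adjoint operator. Its spectrum off the imaginary axis therefore consists of isolated eigenvalues of finite multiplicity. Let $\lambda_*(d)$ be the largest real part in the spectrum.

By \eqref{eq:Ray}, the function $(\lambda+iU_0)\int_{\inf I}^y(\lambda+iU_0)^{-2}$ is an eigenfunction of $\mathcal L_0$ with eigenvalue $\lambda$. Hence $\lambda_*(d)>0$ for small $d$. On the other hand,
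\[
\re(\mathcal L_d\psi,\psi)_{\mathcal H}\le\|U_0'\|_{L^\infty}\|\psi\|\|\psi'\|-d\|\psi\|^2\le Cd^{-1}\|\psi'\|^2.
\]
So $\lambda^*:=\sup_{d>0}d\lambda_*(d)$ is finite and positive. Fix $d$ with $d\lambda_*(d)>\lambda^*/2$, and fix $\nu_0\in(\lambda^*/(2d),\lambda_*(d))$. Then
\begin{equation}\label{eq:gap}
\nu_0<\lambda_*(d),\qquad\lambda_*(jd)<2\nu_0/j\quad\text{for all }j\ge1.
\end{equation}

Let $B^0$ solve the wave equation in \eqref{eq:shear} on $\R$, with data $(B_0,0)$ and $B_0$ extended by $1$. For small $t$ it equals $1$ near the walls. The function $Y=e^{t/(2\beta)}B^0$ solves $\beta Y_{tt}-\gamma Y_{yy}=Y/(4\beta)$ with nonnegative data. Iterating d'Alembert's formula shows that $B^0\ge0$. Put
\[
\kappa=(d/(\alpha k))^{1/2},\qquad B=\kappa+(1-\kappa)B^0\ge\kappa,
\]
and let $U$ solve \eqref{eq:shear} with $U(0)=U_0$. These backgrounds are smooth, uniformly in $k$. By finite speed of propagation, $B=\kappa$ on any given compact subset of $I$ when $t$ is small.

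\begin{lemma}\label{lem:Lyap}
Fix $j\ge1$, and $\nu>0$ such that $\mathcal L_{jd}$ has no spectrum on the line $\re\lambda=\nu$. If $T$ is small and $k$ is large, the following hold on $[0,T]$ for the mode $n=jk$ without sources.
\begin{itemize}
\item[(i)] If $\nu>\lambda_*(jd)$, then $E_n(t)\le Ce^{2\nu n(t-s)}E_n(s)$ for $s\le t$.
\item[(ii)] If $\nu<\lambda_*(jd)$, there is $\psi_0\in C_c^\infty(I)$, independent of $k$, such that the solution with data $(\psi_0',0,0)$ satisfies $E_n(t)\ge ce^{2\nu nt}$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\mathcal L=\mathcal L_{jd}$, $\bw=(\psi',-in\psi)$ and $\mathcal R^2=E_n+n\|B\psi\|^2$. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small by taking $T$ small and then $k$ large. Let $\Pi\psi\in\mathcal H$ be $\psi|_I$ minus its affine interpolant at the endpoints of $I$.

Let $\theta>0$ be small. Every point of $[0,1]\setminus I$ is within $2\theta$ of an interval of length $\theta$ on which $B_0\ge c_\theta$. Hence, for small $T$, we have $|\psi|\le C\theta^{1/2}\|\psi'\|+C_\theta\|B\psi\|$ on $[0,1]\setminus I$. It follows that
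\begin{equation}\label{eq:wall}
\|\psi\|_{L^\infty([0,1]\setminus I)}+\|\psi-\Pi\psi\|_{H^1(I)}=o(1)\mathcal R .
\end{equation}
For fixed $\phi\in C_c^\infty(I)$ and small $T$, the weak form of the velocity equation reads
\[
\frac1n\frac d{dt}\int\psi'\bar\phi'=-i\int(U\psi'-U'\psi)\bar\phi'-\alpha n\kappa^2\int\psi\bar\phi+O_\phi(n^{-1/3})E_n^{1/2}.
\]
Since $\alpha n\kappa^2=jd$ and $\|U-U_0\|_{C^1_y}=O(T)$, \eqref{eq:wall} gives
\begin{equation}\label{eq:weak}
\frac1n\frac d{dt}(\Pi\psi,\phi)_{\mathcal H}=(\mathcal L\Pi\psi,\phi)_{\mathcal H}+o(1)\mathcal R .
\end{equation}
Likewise, \eqref{eq:E1}, \eqref{eq:wall} and Young's inequality give
\begin{equation}\label{eq:energy}
\frac1n\dot E_n+2\alpha n\|B\psi\|^2\le\nu E_n+C_\nu\|\Pi\psi\|_{L^2(I)}^2+o(1)\mathcal R^2 .
\end{equation}

Let $P_\pm$ be the spectral projections of $\mathcal L$ for $\pm(\re\lambda-\nu)>0$. For $C_1\ge C_\nu$, define a Hermitian form on $\mathcal H$ by
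\[
Q(\phi)=2C_1\int_{-\infty}^0\|e^{\tau(\mathcal L-\nu)}P_+\phi\|_{L^2(I)}^2\,d\tau-2C_1\int_0^\infty\|e^{\tau(\mathcal L-\nu)}P_-\phi\|_{L^2(I)}^2\,d\tau .
\]
The integrals converge exponentially and $\mathcal H\subset L^2(I)$ is compact, so $Q$ is a compact form. Differentiating along $e^{\tau(\mathcal L-\nu)}$, we find
\[
2\re Q(\mathcal L\phi,\phi)-2\nu Q(\phi)=2C_1\big(\|P_+\phi\|_{L^2(I)}^2+\|P_-\phi\|_{L^2(I)}^2\big)\ge C_\nu\|\phi\|_{L^2(I)}^2.
\]
In case (i), $Q\le0$. In case (ii), $Q$ is positive at an eigenfunction, and hence at some $\psi_0\in C_c^\infty(I)$. We then take $C_1$ so large that $Q(\psi_0)>2\|\psi_0'\|^2$.

Let $P_0$ be the orthogonal projection of $\mathcal H$ onto a finite-dimensional subspace of $C_c^\infty(I)$, containing $\psi_0$ in case (ii). Put $Q_0(\phi)=Q(P_0\phi)$. By compactness we can choose the subspace so that
\[
2\re Q_0(\mathcal L\phi,\phi)\ge2\nu Q_0(\phi)+C_\nu\|\phi\|_{L^2(I)}^2-\tfrac\nu2\|\phi\|_{\mathcal H}^2 .
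\]
The form $Q_0$ involves only finitely many of the functionals in \eqref{eq:weak}, and $\|\Pi\psi\|_{\mathcal H}^2\le E_n$. With \eqref{eq:energy}, the function $\mathcal Q=Q_0(\Pi\psi)-E_n$ therefore satisfies
\[
\frac1n\dot{\mathcal Q}\ge2\nu Q_0(\Pi\psi)-\frac{3\nu}2E_n+2\alpha n\|B\psi\|^2-o(1)\mathcal R^2\ge2\nu\mathcal Q .
\]
In case (i), $E_n\le-\mathcal Q\le CE_n$. In case (ii), $\mathcal Q(0)\ge\|\psi_0'\|^2$ and $\mathcal Q\le CE_n$. Integration in time proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill2}]
Take $\mu=\nu_0k$. By \eqref{eq:E2}, property (U) holds for $|j|>j_0$ and large $k$, with $j_0$ independent of $k$. For $j=0$ it follows from \eqref{eq:E1}, since $w_2=0$. For $1\le j\le j_0$, apply Lemma \ref{lem:Lyap}(i) with $\nu=2\nu_0/j$, which \eqref{eq:gap} permits. Negative $j$ follow by conjugation.

For (L), apply Lemma \ref{lem:Lyap}(ii) with $j=1$ and some $\nu\in(\nu_0,\lambda_*(d))$ that is not the real part of an eigenvalue. Proposition \ref{prop:nonlinear} now applies. The initial perturbation has size $e^{-ck}$ and $\kappa\to0$, so \eqref{eq:small} holds with $\sigma_0=1$.

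Finally, suppose that \eqref{eq:bound} held for the data $Z_k(0)$, for all large $k$ and all $\ep\in(0,1]$. Fix $k$. By compactness, $(\bu^\ep,h^\ep)$ converges strongly in $C_tL^2$ along a sequence $\ep\to0$. The limit is a hydrostatic Gevrey-2 solution with the same bound. Since $\inf b_k>0$, it equals $Z_k$ on $[0,t_k]$, by the uniqueness statement of Section \ref{sec:limit}. This contradicts \eqref{eq:large}.
\end{proof}

\section{Appendix: Product estimates and symbolic calculus}
\begin{lemma}\label{lem:prod}
Let $\A=e^{\tau\Lambda^{1/2}}$ with $0\le\tau\le\delta_0$, let $R_F=\A F\A^{-1}-F$, and let $\frac1p+\frac1q=\frac1r$. Then
\begin{align}
\|\A(F\phi)\|_{s,r}&\le C\|\A F\|_{4,p}\|\A\phi\|_{s,q}&&(|s|\le3),\label{eq:A1}\\
\|\A(F\phi)\|_{s,r}&\le C_s\big(\|\A F\|_{s,p}\|\A\phi\|_{1,q}+\|\A F\|_{1,p}\|\A\phi\|_{s,q}\big)&&(s\ge0),\label{eq:A2}\\
\|R_F\phi\|_{s+1/2,r}&\le C\|\A F\|_{4,p}\|\phi\|_{s,q}&&(|s|\le1),\label{eq:A3}\\
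\|[\Lambda^{1/3},F]\Lambda^{-1/3}\phi\|&\le C\|F\|_{4,\infty}\|\phi\|_{-1}.\label{eq:A4}
\end{align}
Moreover, $\|\A\nabla\Phi_h\|_{s+1}+\|\A\nabla\Phi_h\|_{s,\infty}\le C\|\A\pa_th\|_s$.
\end{lemma}
\begin{proof}
Write each product as a convolution in $\xi$. Use H\"older's inequality in $y$, Young's inequality in $\xi$, and the subadditivity of $\jb\xi^{1/2}$. The four estimates then follow from
\begin{gather*}
\jb\xi^s\le C\jb{\xi'}^s\jb{\xi-\xi'}^{|s|},\qquad\jb\xi^s\le C_s(\jb{\xi'}^s+\jb{\xi-\xi'}^s)\quad(s\ge0),\\
\big|e^{\tau(\jb\xi^{1/2}-\jb{\xi'}^{1/2})}-1\big|\le\tau e^{\tau\jb{\xi-\xi'}^{1/2}}\frac{|\xi-\xi'|}{\jb\xi^{1/2}},\qquad
|\jb\xi^{1/3}-\jb{\xi'}^{1/3}|\le\frac{|\xi-\xi'|}{\jb{\xi'}^{2/3}} .
\end{gather*}
The last assertion is the $H^2$ estimate for $\pa_y^2-\xi^2$ on $(0,1)$ with Dirichlet conditions.
\end{proof}

On $\T\times\R$, let $S^r$ be the class of smooth symbols supported in $\{\eta^2+\ep^2\xi^2\le C\jb\xi^{2/3}\}$ that satisfy, uniformly in $\ep$,
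\[
|\pa_{x,y}^{\,j}\pa_\xi^{\,i}\pa_\eta^{\,l}q|\le C_{ijl}\jb\xi^{r-i-l/3}.
\]
On this support $\jb\xi$ is comparable to $\jb{(\xi,\eta)}$, so $S^r$ is contained in H\"ormander's class $S^r_{1/3,0}$. Let $\Psi^r$ consist of the operators $\Op(q)=q(x,y,D_x,D_y)$ with $q\in S^r$, plus smoothing operators.

We use the composition and adjoint formulas for $S^r_{1/3,0}$ \cite[Chapter II]{Tay}. Modulo smoothing operators, $\Op(q)\Op(q')$ and $\Op(q)^*$ have the symbols
\[
\sum_\mu\frac1{\mu!}\,\pa_{\xi,\eta}^\mu q\,D_{x,y}^\mu q'\qquad\text{and}\qquad\sum_\mu\frac1{\mu!}\,\pa_{\xi,\eta}^\mu D_{x,y}^\mu q^*,
\]
in the sense of asymptotic sums. Each term keeps the support condition and the derivative bounds. Thus $\Psi^r\Psi^{r'}\subset\Psi^{r+r'}$, and symbols multiply, and conjugate under adjoints, up to errors of order lower by $\frac13$. Composition with $\pa_y$ or $\ep\pa_x$ raises the order by $\frac13$, and composition with $\pa_x$ raises it by $1$. We say that $Q\in\Psi^r$ has symbol $q$ if $Q-\Op(q)\in\Psi^{r-1/3}$.

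\begin{lemma}
Let $Q\in\Psi^r$ have symbol $q$. Then $\|Q\phi\|_s\le C_s\|\phi\|_{s+r}$, and the following hold.

{\rm(i)} Let $F=\bar F+\tilde F$, where $\bar F$ is bounded with all its derivatives, and $\tilde F$ vanishes on the walls and is extended by zero. For $|s|,|r|\le1$,
\begin{equation}\label{eq:com}
\big\|\big([Q,F\pa_x]-\Op(\bar F_y\xi q_\eta)\big)\phi\big\|_s\le C[\tilde F]\|\phi\|_{s+r+2/3}+C\|\phi\|_{s+r+1/3}.
\end{equation}

{\rm(ii)} Let $q$ be Hermitian, with $q\ge-c_0\jb\xi^r$ for $|\xi|\ge1$, where $c_0\ge0$. For every $\theta>0$,
\begin{equation}\label{eq:Gar}
\re\jb{Q\phi,\phi}\ge-(c_0+\theta)\|\phi\|_{r/2}^2-C_\theta\|\phi\|_{r/2-1/6}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Smoothing operators satisfy the required upper bounds, so for those we may work with a full symbol $q\in S^r$. Expand $q=\sum_pe^{ipx}q_p$, and let $Q_p(\xi)=q_p(y,\xi,D_y)$. Integration by parts in $\eta$ bounds the kernel of $\pa_\xi^iQ_p(\xi)$ by
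\[
C_N\jb p^{-N}\jb\xi^{r-i+1/3}\big(1+\jb\xi^{1/3}|y-y'|\big)^{-3}\qquad\text{for every }N.
\]
Schur's test gives the first assertion.

For (i), write $[Q,F\pa_x]=[Q,F]\pa_x+F[Q,\pa_x]$, and note that $[Q,\pa_x]\in\Psi^r$. The composition formula gives $[Q,\bar F]+i\Op(\bar F_yq_\eta)\in\Psi^{r-2/3}$, which handles $\bar F$. Next write $\tilde F=\sum_le^{ilx}F_l(y)$. The commutator $[Q,\tilde F]$ sends the mode $\xi$ to the mode $\xi+l+p$ through the operator
\[
\big(Q_p(\xi+l)-Q_p(\xi)\big)F_l+[Q_p(\xi),F_l].
\]
By the kernel bound and $|F_l(y)-F_l(y')|\le\|F_l'\|_{L^\infty}|y-y'|$, its norm on $L^2_y$ is at most
\[
C\jb p^{-4}\jb l^3\jb\xi^{r-1/3}\|F_l'\|_{L^\infty}.
\]
Summing over $p$ and $l$ gives $\|[Q,\tilde F]\phi\|_s\le C[\tilde F]\|\phi\|_{s+r-1/3}$, and (i) follows.

For (ii), a change of $q$ at bounded $\xi$ changes $Q$ by a smoothing operator. So we may assume the lower bound for all $\xi$. Put $c'=c_0+\theta$. Then $q_1=(q+c'\jb\xi^r)^{1/2}-\sqrt{c'}\jb\xi^{r/2}$ belongs to $S^{r/2}$. The operator $Q_1=\Op(q_1)+\sqrt{c'}\Lambda^{r/2}$ satisfies $Q+c'\Lambda^r-Q_1^*Q_1\in\Psi^{r-1/3}$, which proves \eqref{eq:Gar}.
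\end{proof}

\end{document}
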